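# A Short Proof of First-Order Separation for Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages are first-order separable when some first-order sentence holds on every word of one and on no word of the other. Place and Zeitoun, reproving a theorem of Henckell, showed that for languages recognized by a morphism from $A^+$ into a finite semigroup $S$, this property is decidable in exponential time. They also showed that quantifier rank $|A|2^{|S|^2}$ suffices for a separator.

We give a simpler proof. A single recursion assigns a subset of $S$ to every word, and a single induction shows that this assignment is first-order definable. The separator is read off from it. The argument lowers the bound on the rank to $2^{|S|+2}$, independently of the alphabet, and the result for infinite words follows as a corollary.

## 1. Introduction

This paper is about the *separation problem* for first-order logic. Its input is a pair of regular languages, and its question is whether some first-order definable language includes the first and avoids the second. When the second language is the complement of the first, we are asking whether the first is itself definable. The general case is harder, because the input no longer tells us which language to define.

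**First-order logic.** Schützenberger, McNaughton and Papert characterized the definable languages as those with an aperiodic syntactic semigroup [11, 8]. Separation is decidable by Henckell's computation of the *aperiodic pointlike sets* [6], combined with an observation of Almeida [1]. Place and Zeitoun [10] gave a proof in logical terms. It provides an EXPTIME algorithm, a separator of bounded quantifier rank, and an extension to infinite words.

The algorithm computes a family $\mathrm{Sat}(\alpha)$ of subsets of $S$ from the recognizing morphism $\alpha:A^+\to S$. It is easy to see that first-order logic cannot tell apart the elements of any one of these sets. The difficulty lies in the converse. One needs a first-order definable map $g:A^+\to\mathrm{Sat}(\alpha)$ with $\alpha(w)\in g(w)$ for every word $w$.

**Contributions and main ideas.** We write down such a map explicitly. Its value on a word $awb$, where $a$ and $b$ are letters, is obtained by gluing its values on $aw$ and $wb$ along its value on $w$:

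$$\text{if}\quad g(aw)=X\,g(w)\quad\text{and}\quad g(wb)=g(w)\,Y,\quad\text{then}\quad g(awb)=\widehat{X\,g(w)\,Y}.$$

The hat enlarges a set to one that is alone in its $\mathcal H$-class. The map $g$ need not be a morphism. However, extending a word on either side moves its value down in the corresponding Green preorder, as with a morphism, and this lets us run a Schützenberger-style induction on ideals.

The whole argument is Section 6, which consists of three short lemmas and one induction. It works throughout with one alphabet and one monoid, and uses no structure theory beyond the elementary Fact 2.1. It does not assume Schützenberger's theorem. The quantifier rank it yields is linear in the size of $\mathrm{Sat}(\alpha)$.

**Related work.** The earlier proofs known to us follow one of two routes.

The first is Henckell's [6], simplified by Henckell, Rhodes and Steinberg [7] and generalized by van Gool and Steinberg [5]. It builds a transformation semigroup on chains for the $\mathcal L$-order. Its hard step is to show that this semigroup is aperiodic, using wreath products or a long case analysis.

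The second is that of Place and Zeitoun [10], who adapt an induction of Wilke [14]. It is a nested induction over all subsemigroups of $2^S$ and all alphabets, with three cases: one letter, a case solved by finding a suitable group, and a case where words are cut into blocks and encoded over a new alphabet. Colcombet, van Gool and Morvan [2] extend this scheme to countable ordinals. The shortest earlier proof that we know, by van Gool and Steinberg [4], keeps the same induction and the same three cases, and performs the encoding with two-sided semidirect products. It gives rank $(|A|-1)2^{\binom{|S|}{2}}+2^{|S|}-1$. Our proof needs none of these cases and no encoding.

Several of our ingredients are borrowed.

- The algorithm and its soundness proof are those of [10].
- The enlargement $X\mapsto\widehat X$ is a form of the *blowup operator* of [6, 7], and Lemma 6.4 plays the role of the *Zeiger property* of [7]. Our construction is thus closest to the first route.
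- The gluing operation is the product of the *local divisor* at $g(w)$; see [3].
- The induction on ideals, through shortest prefixes and suffixes, goes back to Schützenberger [11].

What is new, to our knowledge, is the two-sided recursion defining $g$, the direct proof that $g$ is definable, and the resulting bound.

**Paper outline.** Sections 2 and 3 fix the terminology and state the theorem. Section 4 presents the algorithm and reduces the theorem to two propositions, proved in Sections 5 and 6. Section 7 treats infinite words.

## 2. Preliminaries

**Words and languages.** Fix a finite nonempty alphabet $A$, and write $\varepsilon$ for the empty word. Languages are subsets of $A^+$. A morphism $\alpha:A^+\to S$ into a finite semigroup *recognizes* $L$ if $L=\alpha^{-1}(F)$ for some $F\subseteq S$, called an *accepting set*. Any two regular languages are recognized by a common morphism.

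**Semigroup of subsets.** Let $S^1$ be $S$ with a new identity $1$ adjoined, even if $S$ already has one. The subsets of $S^1$ form a monoid under $XY=\{xy\mid x\in X,\ y\in Y\}$. This product distributes over unions, so it preserves inclusions. In any finite monoid, $\omega\geq1$ denotes an exponent such that $X^\omega$ is idempotent for every element $X$.

**Green's relations.** For elements $X,Y$ of a finite monoid $M$, write

- $X\leq_{\mathcal R}Y$ if $X\in YM$,
- $X\leq_{\mathcal L}Y$ if $X\in MY$,
- $X\leq_{\mathcal H}Y$ if both hold.

The equivalences associated with these preorders are $\mathcal R$, $\mathcal L$ and $\mathcal H$. The *depth* of $X$ is $d(X)=|M\setminus MXM|$. Note that $0\leq d(X)\leq|M|-1$. The following fact is classical.

**Fact 2.1.** *If $X\leq_{\mathcal R}Y$, then $d(X)\geq d(Y)$, and equality implies $X\mathrel{\mathcal R}Y$. The same holds for $\mathcal L$, and hence for $\mathcal H$.*

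*Proof.* Write $X=YT$. Then $MXM\subseteq MYM$, which gives the inequality. If the depths are equal, so are these ideals, and $Y=UXV=UY(TV)$ for some $U,V\in M$. Iterating gives $Y=U^\omega Y(TV)^\omega$. Hence $Y=Y(TV)^\omega\in XM$. The case of $\mathcal L$ is symmetric. ∎

## 3. First-Order Logic and Separation

**First-order logic.** Formulas of FO quantify over the positions of a word. They may compare positions with $<$ and test their letters. The *rank* of a formula is its maximal number of nested quantifiers. For $u,v\in A^*$, we write $u\equiv_kv$ when $u$ and $v$ satisfy the same sentences of rank at most $k$. We use three textbook facts [12, 13].

**Lemma 3.1.** *Let $k\geq0$.*

1. *The relation $\equiv_k$ is a congruence of finite index. One can compute, for each class, one of its words and a sentence of rank at most $k$ defining it.*
2. *If $uav\equiv_{k+1}w$ with $a\in A$, then $w=u'av'$ with $u\equiv_ku'$ and $v\equiv_kv'$.*
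3. *If $n\geq2^k$, then $w^n\equiv_kw^{n+1}$ for every word $w$.*

**Separation.** A language $K$ *separates* $L_0$ from $L_1$ if $L_0\subseteq K$ and $K\cap L_1=\varnothing$. If some FO-definable language does so, $L_0$ and $L_1$ are *FO-separable*. We prove the main theorem of [10], with a sharper bound.

**Theorem 3.2.** *Let $L_0$ and $L_1$ be recognized by a morphism $\alpha:A^+\to S$ into a finite semigroup.*

1. *Whether $L_0$ and $L_1$ are FO-separable is decidable in EXPTIME with respect to $|S|$.*
2. *If they are, one can construct a sentence that defines a separator and has rank at most $\min\bigl(2^{|S|+2},\ |A|2^{|S|^2}\bigr)$.*

## 4. Separation Algorithm

Fix $\alpha:A^+\to S$. Let $\mathrm{Sat}(\alpha)$ be the least family of subsets of $S$ that contains $\{\alpha(a)\}$ for each $a\in A$ and is closed under the operations

$$X,Y\mapsto XY\qquad\text{and}\qquad X\mapsto X^\omega\cup X^{\omega+1}.$$

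Unlike [10], we do not close the family under taking subsets. Let $N=|\mathrm{Sat}(\alpha)|$. All members are nonempty, so $N\leq2^{|S|}-1$.

The algorithm computes $\mathrm{Sat}(\alpha)$ and answers "separable" exactly when no member meets both accepting sets. Its correctness rests on two propositions.

**Proposition 4.1 (Soundness).** *For every $X\in\mathrm{Sat}(\alpha)$ and every $k\geq0$, there is a set $W\subseteq A^+$ of pairwise $\equiv_k$-equivalent words such that $\alpha(W)=X$.*

**Proposition 4.2 (Completeness).** *There is a map $g:A^+\to\mathrm{Sat}(\alpha)$, computable from $\alpha$, which is constant on each class of $\equiv_{4N}$ and satisfies $\alpha(w)\in g(w)$ for all $w\in A^+$.*

We first derive the theorem from them.

*Proof of Theorem 3.2.* Let $F_0,F_1$ be accepting sets for $L_0,L_1$. Suppose that some member of $\mathrm{Sat}(\alpha)$ meets both. By Proposition 4.1, for every $k$ some word of $L_0$ is $\equiv_k$-equivalent to some word of $L_1$. Hence no sentence separates the languages.

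Suppose now that no member meets both, and set

$$K=\{w\in A^+\mid g(w)\cap F_0\neq\varnothing\}.$$

Since $\alpha(w)\in g(w)$, we have $L_0\subseteq K$. If $w\in L_1$, then $g(w)$ meets $F_1$ and therefore misses $F_0$. So $K$ is a separator. It is a union of classes of $\equiv_{4N}$, which we find by evaluating $g$ on one word of each class. Lemma 3.1(1) then provides a sentence for $K$ of rank at most $4N<2^{|S|+2}$.

When $|S|\geq2$, we have $2^{|S|+2}\leq|A|2^{|S|^2}$. When $|S|=1$, each of $L_0,L_1$ is $\varnothing$ or $A^+$, and rank $0$ suffices. This proves Item 2, and shows that the algorithm is correct.

Finally, $\mathrm{Sat}(\alpha)$ is reached after at most $2^{|S|}$ rounds of applying the two operations to the sets already found. Each round takes time $2^{O(|S|)}$, because $X^\omega$ is the first idempotent among $X,X^2,\dots,X^{2^{|S|}}$. This proves Item 1. ∎

The propositions also give the description of the pointlike sets from [6, 10].

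**Corollary 4.3.** *A set $T\subseteq S$ is included in a member of $\mathrm{Sat}(\alpha)$ if and only if every finite partition of $A^+$ into FO-definable languages has a block $K$ with $T\subseteq\alpha(K)$.*

*Proof.* For "only if", apply Proposition 4.1 with $k$ at least the rank of every block. The set $W$ then lies within one block. For "if", use the partition into the nonempty fibers of $g$. ∎

## 5. Soundness of the Algorithm

To prove Proposition 4.1, fix $k$ and follow the construction of $\mathrm{Sat}(\alpha)$. For $\{\alpha(a)\}$, take the set $\{a\}$. Suppose that $W$ and $W'$ are suitable for $X$ and $X'$. Since $\equiv_k$ is a congruence, $WW'$ is suitable for $XX'$.

Now let $n=2^k\omega$. The image of $W^n\cup W^{n+1}$ is $X^\omega\cup X^{\omega+1}$. Given any $w\in W$, each word of $W^n\cup W^{n+1}$ is $\equiv_k$-equivalent to $w^n$ or to $w^{n+1}$. These two words are equivalent by Lemma 3.1(3). ∎

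## 6. Completeness of the Algorithm

We now prove Proposition 4.2. Green's relations and depth are taken in the monoid

$$M=\mathrm{Sat}(\alpha)\cup\{\{1\}\}.$$

It is closed under $X\mapsto X^\omega\cup X^{\omega+1}$, and its elements have depth at most $N$. Its identity $\{1\}$ is the only element of depth $0$, because $\mathrm{Sat}(\alpha)$ is an ideal that does not contain it.

### 6.1. Enlarging a set

This is the only step that uses closure under $X\mapsto X^\omega\cup X^{\omega+1}$.

**Lemma 6.1.** *For each $X\in M$ there is $\widehat X\in M$ such that $X\subseteq\widehat X$, $\ \widehat X\leq_{\mathcal H}X$, and $\widehat X$ is alone in its $\mathcal H$-class.*

*Proof.* Among the sets $Y\in M$ with $X\subseteq Y$ and $Y\leq_{\mathcal H}X$, choose one that is maximal for inclusion. Let $Z\mathrel{\mathcal H}Y$. We show that $Z=Y$.

Write $Z=YT=UY$ and $Y=VZ$, with $T,U,V\in M$. From $Y=VYT$ we get $Y=V^\omega YT^\omega$, so $YT^\omega=Y$. From $YT=UY$ we get $YT^n=U^nY$ for all $n$. Therefore

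$$Y\cup Z\;=\;Y\,(T^\omega\cup T^{\omega+1})\;=\;(U^\omega\cup U^{\omega+1})\,Y.$$

Thus $Y\cup Z\in M$ and $Y\cup Z\leq_{\mathcal H}Y\leq_{\mathcal H}X$. Maximality gives $YT=Z\subseteq Y$. It follows that $Y\supseteq YT\supseteq\dots\supseteq YT^\omega=Y$, and so $Z=Y$. ∎

We fix one such $\widehat X$ for each $X$. It can be found by inspecting $M$.

### 6.2. The map $g$

We define $g:A^*\to M$ by induction on length. Set $g(\varepsilon)=\{1\}$ and $g(a)=\widehat{\{\alpha(a)\}}$ for $a\in A$. For $a,b\in A$ and $w\in A^*$, set

$$g(awb)=\widehat{X\,g(w)\,Y},\quad\text{where } X,Y\in M \text{ satisfy } g(aw)=X\,g(w)\text{ and } g(wb)=g(w)\,Y.\tag{1}$$

**Lemma 6.2.** *The map $g$ is well defined, and $g(awb)$ depends only on the triple $\bigl(g(aw),g(w),g(wb)\bigr)$. Moreover, for all $w\in A^*$ and $a,b\in A$,*

$$g(w)\,\alpha(b)\subseteq g(wb)\leq_{\mathcal R}g(w)\qquad\text{and}\qquad\alpha(a)\,g(w)\subseteq g(aw)\leq_{\mathcal L}g(w).\tag{2}$$

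*Proof.* We use induction on length. For $w=\varepsilon$, (2) is clear. Consider a word $awb$. By (2) for the shorter words $aw$ and $wb$, suitable $X$ and $Y$ exist. The set

$$Z=X\,g(w)\,Y=g(aw)\,Y=X\,g(wb)$$

is independent of the choice of $X$ by the second expression, and of the choice of $Y$ by the third. So it depends only on the triple. Furthermore,

$$g(aw)\,\alpha(b)=X\,g(w)\,\alpha(b)\subseteq X\,g(wb)=Z\subseteq\widehat Z\qquad\text{and}\qquad\widehat Z\leq_{\mathcal R}Z\leq_{\mathcal R}g(aw).$$

This is the first half of (2) for the word $(aw)b$. The second half, for $a(wb)$, is symmetric. ∎

By (2) and induction, every nonempty word $w$ satisfies $\alpha(w)\in g(w)$, and in particular $g(w)\in\mathrm{Sat}(\alpha)$. Also by (2),

$$g(uv)\leq_{\mathcal R}g(u)\quad\text{and}\quad g(uv)\leq_{\mathcal L}g(v)\qquad\text{for all }u,v\in A^*.\tag{3}$$

Call $d(w)=d(g(w))$ the *depth* of the word $w$. By (3) and Fact 2.1, a factor of $w$ has depth at most $d(w)$. Only the empty word has depth $0$.

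### 6.3. The map $g$ is first-order definable

All depths are at most $N$, so the next statement completes the proof of Proposition 4.2.

**Proposition 6.3.** *If $u\equiv_kv$ and $k\geq2\bigl(d(u)+d(v)\bigr)$, then $g(u)=g(v)$.*

We need one more lemma. It says that the effect of appending a letter can be read on a suffix, provided that the depth is already reached there.

**Lemma 6.4.** *Let $x,y\in A^*$, $b\in A$ and $Y\in M$. If $g(yb)=g(y)\,Y$ and $d(xyb)=d(yb)$, then $g(xyb)=g(xy)\,Y$.*

*Proof.* We use induction on $|x|$, the case $x=\varepsilon$ being trivial. Otherwise, write $xy=aw$ with $a\in A$, so that $y$ is a suffix of $w$. We have $d(yb)\leq d(wb)\leq d(awb)$, so these three depths are equal. By induction, $g(wb)=g(w)\,Y$.

We may therefore use this $Y$ in (1), which gives $g(awb)=\widehat Z$ for $Z=g(aw)\,Y=X\,g(wb)$. In the chain

$$\widehat Z\;\leq_{\mathcal H}\;Z\;\leq_{\mathcal L}\;g(wb),$$

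the two ends have the same depth. Fact 2.1 yields $\widehat Z\mathrel{\mathcal H}Z$. Since $\widehat Z$ is alone in its $\mathcal H$-class, $\widehat Z=Z$. ∎

*Proof of Proposition 6.3.* We use induction on $d(u)+d(v)$. Exchanging $u$ and $v$ if necessary, let $n=d(u)\geq d(v)$. If $n=0$, both words are empty. Assume $n\geq1$, so that $k\geq2$. The induction hypothesis gives the following.

> $(\ast)$ If $s$ is a factor of $u$ with $d(s)<n$, and $s'$ is a factor of $v$ with $s\equiv_{k-2}s'$, then $g(s)=g(s')$.

Take the shortest prefix of $u$ of depth $n$, and then the shortest suffix of this prefix that has depth $n$. This gives a factorization

$$u=x\,y\,b\,z,\qquad b\in A,\qquad d(xy)<n=d(yb)=d(xyb),$$

in which every proper suffix of $yb$ has depth less than $n$.

Apply Lemma 3.1(2) to the displayed letter $b$ and then, if $y\neq\varepsilon$, to the first letter of $y$. We obtain $v=x'y'bz'$ with $x\equiv_{k-2}x'$, and

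$$\text{either}\quad y=y'=\varepsilon,\qquad\text{or}\quad y=at,\ \ y'=at'\ \text{ with } a\in A \text{ and } t\equiv_{k-2}t'.$$

Since $\equiv_{k-2}$ is a congruence, $(\ast)$ gives

$$g(xy)=g(x'y')\qquad\text{and}\qquad g(y)=g(y').$$

We also have $g(yb)=g(y'b)$. This is trivial in the first alternative. In the second, $(\ast)$ gives $g(t)=g(t')$ and $g(tb)=g(t'b)$, so $atb$ and $at'b$ have the same triple in Lemma 6.2. Consequently

$$n=d(y'b)\leq d(x'y'b)\leq d(v)\leq n,$$

and all these depths equal $n$.

Choose $Y\in M$ with $g(yb)=g(y)\,Y$. Then $g(y'b)=g(y')\,Y$ as well, and Lemma 6.4 applies in both words:

$$g(xyb)=g(xy)\,Y=g(x'y')\,Y=g(x'y'b).$$

By (3) and Fact 2.1, this set is $\mathcal R$-equivalent to both $g(u)$ and $g(v)$. Hence $g(u)\mathrel{\mathcal R}g(v)$.

The definition of $g$ is left-right symmetric, so the mirror argument gives $g(u)\mathrel{\mathcal L}g(v)$. As $g(u)$ is alone in its $\mathcal H$-class, $g(u)=g(v)$. ∎

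Theorem 3.2 is now proved.

**Remark 6.5.** One can avoid listing the classes of $\equiv_{4N}$, and recover the doubly exponential construction noted in [10]. Suppose that we have sentences defining $g^{-1}(X)$ for all $X$ of depth less than $n$.

Two quantifiers locate the factorization $xybz$ above in a word of depth $n$. A disjunction over the values of $g$ on $xy$, $y$, $t$ and $tb$ then yields $g(xy)Y$, and hence the $\mathcal R$-class of the value of the word. Together with the mirror construction, this gives sentences that evaluate $g$ correctly on all words of depth at most $n$.

A word has depth greater than $n$ exactly when one of its letters does, or it has a factor $atb$ for which the values that these sentences assign to $at$, $t$, $tb$ produce a set of depth greater than $n$ in (1). To see this, consider a shortest factor of depth greater than $n$. Two more quantifiers thus define $g^{-1}(X)$ for $d(X)=n$.

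There are $N$ rounds, and each multiplies the size of the sentences by a polynomial in $|A|$ and $N$. The resulting rank is at most $4N+1<2^{|S|+2}$.

## 7. Infinite Words

Let $A^\infty$ be the set of infinite words. For $E\subseteq A^+$, let $E^\infty$ be the set of infinite concatenations of words of $E$. Regular subsets of $A^\infty$ are recognized by morphisms $\alpha:(A^+,A^\infty)\to(S_+,S_\infty)$ into finite $\omega$-semigroups [9]. Here $S_+$ is a semigroup, infinite sequences over $S_+$ have an associative product in $S_\infty$, and $\alpha$ respects both products.

Let $\mathrm{Sat}(\alpha)$, $N$ and $g$ refer to the restriction $A^+\to S_+$. For $X,Y\subseteq S_+$, put

$$XY^\infty=\{s_0s_1s_2\cdots\mid s_0\in X,\ s_1,s_2,\ldots\in Y\}.$$

The second theorem of [10] follows from the finite case without a new induction.

**Theorem 7.1.** *Let $L_0,L_1\subseteq A^\infty$ be recognized by $\alpha$, with accepting sets $F_0,F_1\subseteq S_\infty$. They are FO-separable if and only if no set $XY^\infty$ with $X,Y\in\mathrm{Sat}(\alpha)$ meets both $F_0$ and $F_1$. This is decidable in EXPTIME with respect to $|S_+|$. When a separator exists, one can construct one of rank at most $\min\bigl(2^{|S_+|+2},\ |A|2^{|S_+|^2}\bigr)$.*

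We use a classical kind of description of $E^\infty$ by prefixes; compare [9].

**Lemma 7.2.** *Let $U,E\subseteq A^+$ be classes of $\equiv_k$ with $EE\subseteq E$. Then $UE^\infty$ is defined by a sentence of rank at most $k+4$.*

*Proof.* We claim that $z\in E^\infty$ if and only if $z$ has arbitrarily long prefixes that belong to $E$ and are followed in $z$ by a word of $E$. The condition is necessary because $EE\subseteq E$.

Conversely, choose such prefixes $p_1,p_2,\dots$ far enough apart that $p_{i+1}=p_ie_it_i$ with $e_i\in E$ and $t_i\in A^*$. Since $e_i\equiv_kp_ie_i$, we have $e_it_i\equiv_kp_{i+1}$. So $e_it_i\in E$, and $z=p_1(e_1t_1)(e_2t_2)\cdots\in E^\infty$.

By the claim, $w\in UE^\infty$ if and only if

$$\exists i\ \forall j\ \exists\ell\ \exists m\quad i,j<\ell<m\ \wedge\ w[0,i]\in U\ \wedge\ w(i,\ell]\in E\ \wedge\ w(\ell,m]\in E.$$

Each of the three membership tests is a sentence of rank at most $k$ relativized to an interval. ∎

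*Proof of Theorem 7.1.* Suppose that $XY^\infty$ meets both accepting sets. Given $k$, take sets $W,W'$ for $X,Y$ from Proposition 4.1. Then $\alpha(WW'^\infty)=XY^\infty$. All words of $WW'^\infty$ satisfy the same sentences of rank $k$, as one sees by playing the Ehrenfeucht–Fraïssé game block by block. Hence there is no separator.

Suppose now that no such set meets both, and let $k=4N$. By Ramsey's theorem, the sets $UE^\infty$ of Lemma 7.2 cover $A^\infty$. Write $g(U)$ and $g(E)$ for the constant values of $g$ on $U$ and $E$. Then

$$\alpha(UE^\infty)\subseteq g(U)\,g(E)^\infty.$$

Therefore the union of those $UE^\infty$ for which $g(U)\,g(E)^\infty$ meets $F_0$ is a separator. Its rank is at most $4N+4\leq2^{|S_+|+2}$. This is at most $|A|2^{|S_+|^2}$ unless $|S_+|=1$, in which case all infinite words have the same image and rank $0$ suffices.

Finally, again by Ramsey's theorem, $Y^\infty$ consists of the products $sttt\cdots$ with $s,t$ in the subsemigroup generated by $Y$. Each of the $N^2$ sets $XY^\infty$ can thus be computed in polynomial time. ∎

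## 8. Conclusion

First-order separation of regular languages reduces to the definability of one explicit map, given by recursion (1), and that definability follows from an induction on ideals. The proof yields the EXPTIME algorithm for finite and infinite words, and separators of rank at most $2^{|S|+2}$.

We do not know whether exponential rank is ever necessary. It would also be interesting to see whether the same recursion shortens the proofs for countable ordinals [2], or for varieties determined by groups [5].
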